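\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{cond}[thm]{Condition}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ext}{U\ltimes_{\zeta,\lambda}T}

\begin{document}

\begin{center}
{\LARGE\bf Actions and extensions of association schemes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

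\begin{abstract}
French showed that a semidirect product of association schemes comes from an action, provided that it satisfies a technical condition. We enlarge the notion of action, and construct all extensions, split or not, whose fibre square is a scheme. Those satisfying an identity among the structure constants, strictly weaker than French's condition, are classified by an obstruction and a finite abelian group, as in the theorem of Eilenberg and Mac Lane. The quotients for which no hypothesis is needed are exactly the thin ones, and no local axioms describe all semidirect products.
\end{abstract}

\section{Introduction}

We first recall the parts of the theory of association schemes that we need; see Zieschang \cite{Z} for details. All schemes are finite.

For $s\subseteq Z\times Z$ and $\al\in Z$, write $\al s=\{\be:(\al,\be)\in s\}$, write $s^*$ for the transpose of $s$, and write $\sigma_s$ for its adjacency matrix. A {\it scheme} on $Z$ is a partition $S$ of $Z\times Z$ which contains the diagonal $1$, is closed under transposition, and is such that for $p,q,r\in S$ the number $a_{pqr}=|\al p\cap\ga q^*|$ is the same for all $(\al,\ga)\in r$. The last requirement says that the span $\C S$ of the matrices $\sigma_s$ is an algebra. The {\it valency} of $s$ is $n_s=|\al s|$. A scheme is {\it thin} if all its valencies are $1$, and thin schemes correspond to groups. At the other extreme, $K_m$ denotes the scheme on $m\geq2$ points with just two elements.

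The product $pq$ is the set of all $r$ with $a_{pqr}>0$. A nonempty subset $T\subseteq S$ is {\it closed} if $TT\subseteq T$. It then partitions $Z$ into cosets $\al T$, each of which carries a subscheme, and the set of cosets carries a quotient scheme. A {\it morphism} of schemes is a map of points which carries each scheme element into a single scheme element.

Let $T$ be a scheme on $X$ and $U$ a scheme on $Y$. We write $[xy]$ for the element of $U$ containing $(x,y)$. The {\it type} of a pair $(x,y)$ is $[xy]$, and the type of a triple $(x,y,z)$ is $([xy],[yz],[xz])$.

\begin{defn}\label{def:ext}
An {\it extension of $T$ by $U$} is a scheme $S$ on a set $Z$, together with a closed subset, an isomorphism from $T$ onto the subscheme on one of its cosets, and an isomorphism from the quotient onto $U$. We use these to regard $T$ as a subset of $S$, to index the cosets as $Z_y$ with $y\in Y$, and to define the image $\bar s\in U$ of $s\in S$. Two extensions are {\it equivalent} if some isomorphism between them preserves each $Z_y$ and each $t\in T$. A {\it splitting} is a morphism $i:U\to S$ with $i(y)\in Z_y$ for all $y$, and an extension which has a splitting is a {\it semidirect product}.
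\end{defn}

For groups, semidirect products are given by actions, and arbitrary extensions are classified by the theory of Eilenberg and Mac Lane \cite{EM}. For schemes, constructions of semidirect products were given by Bang, Hirasaka and Song \cite{BHS} and by Bang and Song \cite{BS}. French \cite{F} generalized both. He introduced the above notion of semidirect product, defined an action of $U$ on $T$, and proved that his actions produce exactly the semidirect products with the following property.

\begin{cond}\label{con:F}
There is a splitting $i$ such that $|t\,i(u)|=1$ for all $t\in T$ and $u\in U$.
\end{cond}

Our goal is to find out how far this hypothesis can be relaxed. We will replace it by two weaker ones, neither of which mentions a splitting.

When a group $K$ acts on a group $N$, it also acts diagonally on $N^k$, and $N^k\rtimes K$ is the $k$th fibre power of $N\rtimes K$ over $K$. Fibre powers can be defined for any extension $S$. Let $Z^{[k]}=\bigsqcup_y Z_y^k$. Given $s_1,\dots,s_k\in S$ with the same image in $U$, consider the set of pairs $((\al_j),(\be_j))$ of points of $Z^{[k]}$ with $(\al_j,\be_j)\in s_j$ for all $j$. These sets form a partition $S^{[k]}$ of $Z^{[k]}\times Z^{[k]}$.

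\begin{cond}\label{con:sq}
The fibre square $S^{[2]}$ is a scheme.
\end{cond}

This condition is unavoidable in any theory in which diagonal actions exist and yield fibre powers. Our second condition, like French's, can be read off from the structure constants.

\begin{cond}\label{con:num}
For all $p,q\in S$, we have
$\displaystyle\ \sum_{t\in T}n_t\,a_{p^*pt}\,a_{qq^*t}=\sum_{r\in pq}\frac{n_r\,a_{pqr}^2}{a_{\bar p\bar q\bar r}}$.
\end{cond}

We will define an action $\zeta$ of $U$ on $T$ by five axioms parallel to French's, but in a category of bimodules. From $\zeta$ and a labelling $\la$, which plays the part of a factor set, we construct $\ext$. We prove the following.

\begin{enumerate}
\item Every extension satisfying Condition \ref{con:sq} is equivalent to some $\ext$ (Theorem \ref{thm:main}). We determine which labellings occur, which give semidirect products, and which give equivalent extensions (Theorems \ref{thm:construct} and \ref{thm:classify}).

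\item In every extension, the left side in Condition \ref{con:num} is at least the right side. The condition holds exactly when the extension arises from an action with a {\it uniform} labelling (Theorem \ref{thm:ineq}). For a given action, such extensions exist if and only if an obstruction $o(\zeta)$ vanishes, and a finite abelian group $\Hh(\zeta)$ then acts simply transitively on their equivalence classes (Theorem \ref{thm:classify}). For groups, $\Hh(\zeta)$ is the usual second cohomology group.

\item Condition \ref{con:F} implies Condition \ref{con:num}, which implies Condition \ref{con:sq}. Both implications are strict, even for semidirect products. The first is strict for every $U$ with $|Y|\geq2$ (Proposition \ref{prop:parab}).

\item Every semidirect product by $U$ arises from an action if and only if $U$ is thin, and in that case so does every extension by $U$ (Theorem \ref{thm:thin}). Moreover, the semidirect products of $K_3$ by $K_{p^2}$, for an odd prime $p$, cannot be recognized by examining $p$ cosets at a time (Theorem \ref{thm:local}).
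\end{enumerate}

Thus the statement one would most like, that all semidirect products come from actions, is false, and other axioms of the same local kind cannot repair it. An unconditional description of all extensions does follow from Lemmas \ref{lem:block} and \ref{lem:links}. However, it merely rewrites the scheme axioms in block form, and we do not claim to classify the extensions which arise from no action.

Some special cases have been studied before. Bang and Hirasaka \cite{BH} classified metathin schemes, which are certain extensions with $T$ and $U$ both thin, by means of cocycles. Blau, Wroblewski and Xu extended this to metathin table algebras; see \cite{B} and the account in \cite{F2}. Coherent configurations with thin fibres are described by linked quotients in \cite{HKP}. For symmetric $S$ and $U=K_n$, our uniform labellings give the uniform schemes of Higman, from whom we take the name. Van Dam, Martin and Muzychuk \cite{DMM} characterized those schemes by their Krein parameters. In the present paper $T$ and $U$ are arbitrary.

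Sections \ref{sec:cat} and \ref{sec:label} contain the preliminary definitions. The construction is given in Section \ref{sec:act}, its properties in Section \ref{sec:prop}, and examples in Section \ref{sec:ex}. In Section \ref{sec:conv} we recover an action from an extension, and in Section \ref{sec:no} we exhibit semidirect products for which this is impossible.

\section{A category of bimodules}\label{sec:cat}

Let $\A=\C T$. This algebra is closed under the conjugate transpose $*$, so it is semisimple. We write $e_\chi$ for the central idempotent belonging to an irreducible character $\chi$ of $\A$. We use $J$ for all-ones matrices.

A {\it $T$-scheme} is a scheme $P$ with a bijection $T\to P$ preserving the structure constants; compare \cite[Section 3]{F}. Isomorphisms of $T$-schemes are required to respect these bijections. The bijection identifies $\A$ with $\C P$, and this identification preserves $*$, $J$ and the trace. If $P$ and $Q$ are $T$-schemes on $Z_1$ and $Z_2$, the complex $Z_1\times Z_2$ matrices form an $\A$-bimodule, with inner product $\langle f,g\rangle=\tr(fg^*)$. For spaces of matrices $M$ and $N$, we let $MN$ denote the span of the products.

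\begin{defn}
The objects of the category $\D$ are the $T$-schemes. A morphism from $P$ to $Q$ is a sub-bimodule $M$ of the $Z_1\times Z_2$ matrices such that $MM^*\subseteq\C P$ and $M^*M\subseteq\C Q$. The composite of $M$ and $N$ is $MN$.
\end{defn}

The composite is a morphism, since $MNN^*M^*\subseteq M\A M^*\subseteq MM^*$, and similarly on the other side. The identity of $P$ is $\C P$. Morphisms are ordered by inclusion, and $M\mapsto M^*$ is an involution. They are finite-dimensional instances of Rieffel's imprimitivity bimodules \cite{R}, and the next two lemmas are standard in that setting.

\begin{lem}\label{lem:simple}
If $M$ is a morphism in $\D$, then each bimodule $e_\chi M$ is zero or simple. If $N$ is a second morphism, then $e_\chi M\otimes_\A N$ is zero or simple.
\end{lem}

\begin{proof}
Let $M_1$ be a nonzero sub-bimodule of $e_\chi M$. Its orthogonal complement $M_2$ in $e_\chi M$ is also a sub-bimodule. For $f\in M_1$ and $g\in M_2$, we have $f^*g\in\A$, and $\tr(f^*ga)=\langle ga,f\rangle=0$ for all $a\in\A$. Hence $M_1^*M_2=0$. Now $M_1M_1^*$ is a nonzero ideal of the simple algebra $e_\chi\A$, so it contains $e_\chi$. Therefore $M_2=e_\chi M_2\subseteq M_1M_1^*M_2=0$.

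Write $W_\chi$ for the simple left module with character $\chi$. If $e_\chi M\neq0$, then $e_\chi M\cong W_\chi\otimes W_\psi^*$ for a unique $\psi$, and $e_\chi M\otimes_\A N=e_\chi M\otimes_\A e_\psi N$. If also $e_\psi N\neq 0$, then $e_\psi N\cong W_\psi\otimes W_\theta^*$ for some $\theta$, and the tensor product is $W_\chi\otimes W_\theta^*$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $M$ and $M'$ be morphisms in $\D$, and let $\phi:M\to M'$ be an isometric isomorphism of bimodules. Then $\phi(f)\phi(g)^*=fg^*$ and $\phi(f)^*\phi(g)=f^*g$ as elements of $\A$. If $\psi:N\to N'$ is another such isomorphism, and $MN$ and $M'N'$ are defined, then $\|\phi(f)\psi(g)\|=\|fg\|$ for $f\in M$ and $g\in N$.
\end{lem}

\begin{proof}
The elements $fg^*$ and $f^*g$ of $\A$ are determined by the numbers $\tr(afg^*)=\langle af,g\rangle$ and $\tr(f^*ga)=\langle ga,f\rangle$, where $a\in\A$. These numbers are preserved by $\phi$. The last statement follows from $\|fg\|^2=\tr((f^*f)(gg^*))$.
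\end{proof}

\section{Links and labellings}\label{sec:label}

A {\it link} from a $T$-scheme on $Z_1$ to a $T$-scheme on $Z_2$ is a partition $L$ of $Z_1\times Z_2$ whose span $\C L$ is an $\A$-bimodule. Here we identify each part with its adjacency matrix. An {\it isomorphism of links} is a bijection of parts which extends to an isomorphism of bimodules. Since $JbJ=|b|J$ for each part $b$, an isomorphism preserves the sizes of parts, and so it is an isometry.

\begin{defn}\label{def:action}
A {\it link system} $\zeta$ consists of $T$-schemes $T_y$ on disjoint sets $Z_y$, for $y\in Y$, and links $L_{xy}$ from $T_x$ to $T_y$, for $x,y\in Y$, such that
\begin{enumerate}
\item some $T_y$ is isomorphic to $T$;
\item $L_{yy}=T_y$;
\item $L_{yx}=L_{xy}^*$;
\item the isomorphism class of $L_{xy}$ depends only on $[xy]$.
\end{enumerate}
It is an {\it action of $U$ on $T$} if in addition
\begin{enumerate}
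\item[5.] $\C L_{xy}\,\C L_{yz}\subseteq\C L_{xz}$ for all $x,y,z\in Y$.
\end{enumerate}
An isomorphism $\zeta\to\zeta'$ is a family of isomorphisms $T_y\to T'_y$ carrying each $L_{xy}$ to $L'_{xy}$.
\end{defn}

In an action, axioms 2, 3 and 5 show that each $\C L_{xy}$ is a morphism in $\D$.

\begin{defn}
Let $\zeta$ be a link system. For each $u\in U$, fix a link $B_u$ isomorphic to the links $L_{xy}$ with $(x,y)\in u$, taking $B_1=T$. A {\it labelling} $\la$ is a family of isomorphisms $\la_{xy}:B_{[xy]}\to L_{xy}$ in which $\la_{yy}$ is the given bijection $T\to T_y$. It is {\it based} if there are points $\al_y\in Z_y$ and parts $b_u\in B_u$ with $(\al_x,\al_y)\in\la_{xy}(b_{[xy]})$ for all $x$ and $y$.
\end{defn}

For the rest of this section, $\zeta$ is an action and $\la$ is a labelling. A triple $(x,y,z)$ of type $(u,v,w)$ determines a bimodule homomorphism
\[\mu_{xyz}:\C B_u\otimes_\A\C B_v\to\C B_w,\qquad
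\mu_{xyz}(f,g)=\la_{xz}^{-1}\bigl(\la_{xy}(f)\la_{yz}(g)\bigr),\]
which we call its {\it multiplication}.

\begin{defn}\label{def:regular}
The labelling is {\it uniform} if $\mu_{xyz}$ depends only on the type of $(x,y,z)$. It is {\it $k$-regular} if
\begin{enumerate}
\item[(R1)] $\mu_{xyx}$ depends only on $[xy]$, and
\item[(R2)] for all $u,v,w\in U$, the sum $\sum_{y\in xu\cap zv^*}\mu_{xyz}^{\otimes k}$ is the same for all $(x,z)\in w$.
\end{enumerate}
The tensor power is taken over $\C$. We say {\it regular} for $1$-regular.
\end{defn}

A uniform labelling is $k$-regular for all $k$. Since $\mu_{xyz}(J,J)=|X|J$, a $k$-regular labelling is also $j$-regular for $1\leq j\leq k$.

\begin{lem}\label{lem:star}
Condition {\rm(R1)} holds if and only if there are bijections $b\mapsto b^*$ from $B_u$ to $B_{u^*}$ such that $\la_{yx}(b^*)=\la_{xy}(b)^*$ for all $u$ and all $(x,y)\in u$.
\end{lem}

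\begin{proof}
For parts $b\in B_u$ and $c\in B_{u^*}$, the trace of $\mu_{xyx}(b,c)$ is nonzero precisely when $\la_{yx}(c)=\la_{xy}(b)^*$. Thus (R1) yields the bijections. Conversely, if they exist, then $\mu_{xyx}(b,c^*)=\la_{xy}(b)\la_{xy}(c)^*$ for $b,c\in B_u$. This is independent of $(x,y)\in u$ by Lemma \ref{lem:norm}.
\end{proof}

We now show that the multiplications can be replaced by scalars. By Lemma \ref{lem:norm}, the number $\|e_\chi\mu_{xyz}(f,g)\|=\|\la_{xy}(e_\chi f)\la_{yz}(g)\|$ is the same for all labellings and all triples with $[xy]=u$ and $[yz]=v$. So the set $I_{uv}=\{\chi:e_\chi\mu_{xyz}\neq0\}$ depends only on $u$ and $v$. Let $\Omega_{uv}$ be the abelian group of functions from $I_{uv}$ to the unit circle. For $\omega\in\Omega_{uv}$ and a multiplication $\mu$, put $\omega\mu=\sum_{\chi\in I_{uv}}\omega(\chi)e_\chi\mu$.

\begin{lem}\label{lem:phase}
Let $\mu$ and $\mu'$ be the multiplications of two triples of type $(u,v,w)$, possibly for different labellings. Then $\mu'=\omega\mu$ for a unique $\omega\in\Omega_{uv}$.
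\end{lem}

\begin{proof}
Let $\chi\in I_{uv}$. By Lemma \ref{lem:simple}, $e_\chi\mu$ and $e_\chi\mu'$ may be viewed as nonzero homomorphisms between the same two simple bimodules. By Schur's lemma they are proportional. The factor has modulus $1$, since $\|e_\chi\mu(f,g)\|=\|e_\chi\mu'(f,g)\|$.
\end{proof}

Choose a reference multiplication $\mu_{uvw}$ for each type that occurs, and write $\mu_{xyz}=\omega_{xyz}\mu_{uvw}$. We call $\omega$ the {\it factor set} of $\la$. The labelling is uniform if and only if $\omega_{xyz}$ depends only on the type. It is $k$-regular if and only if $\omega_{xyx}$ depends only on $[xy]$ and each of the numbers
\begin{equation}\label{eq:moment}
\sum_{y\in xu\cap zv^*}\omega_{xyz}(\chi_1)\cdots\omega_{xyz}(\chi_k),\qquad \chi_1,\dots,\chi_k\in I_{uv},
\end{equation}
depends on $(x,z)$ only through $[xz]$. In that case we call $\omega$ itself $k$-regular. For $k=1$, this is a relative of the condition defining Higman's regular weights \cite{H}.

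\section{Extensions from actions}\label{sec:act}

Let $\zeta$ be a link system with a labelling $\la$, and let $Z=\bigsqcup_yZ_y$. For $u\in U$ and $b\in B_u$, put
\[[u,b]=\bigcup_{(x,y)\in u}\la_{xy}(b).\]
These sets form a partition of $Z\times Z$, which contains the diagonal $[1,1]$. We denote it by $\ext$.

\begin{lem}\label{lem:block}
The partition $\ext$ is a scheme if and only if it is closed under transposition and, for all $u,v,w\in U$, $b\in B_u$ and $c\in B_v$, there is $d\in\C B_w$ with
\begin{equation}\label{eq:block}
\sum_{y\in xu\cap zv^*}\la_{xy}(b)\la_{yz}(c)=\la_{xz}(d)\qquad\text{for all }(x,z)\in w.
\end{equation}
It is then an extension of $T$ by $U$, and it is a semidirect product if and only if $\la$ is based.
\end{lem}

\begin{proof}
The left side of (\ref{eq:block}) is the $(x,z)$ block of $\sigma_{[u,b]}\sigma_{[v,c]}$. So (\ref{eq:block}) says that this product lies in the span of the partition. The sets $[1,t]$ form a closed subset with cosets $Z_y$ and subschemes $T_y$. The set $[u,b]$ meets $Z_x\times Z_y$ exactly when $(x,y)\in u$, so the quotient is $U$. Finally, a map $y\mapsto\al_y\in Z_y$ is a morphism exactly when the label of $(\al_x,\al_y)$ depends only on $[xy]$.
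\end{proof}

\begin{thm}\label{thm:construct}
Let $\zeta$ be an action of $U$ on $T$. Then $S=\ext$ is a scheme if and only if $\la$ is regular. In that case $S$ is an extension of $T$ by $U$, it is a semidirect product if and only if $\la$ is based, and $S^{[k]}$ is a scheme if and only if $\la$ is $k$-regular.
\end{thm}

\begin{proof}
By Lemma \ref{lem:star}, closure under transposition is equivalent to (R1). The left side of (\ref{eq:block}) is $\la_{xz}(\sum_y\mu_{xyz}(b,c))$, so (\ref{eq:block}) is equivalent to (R2) with $k=1$. Lemma \ref{lem:block} now gives everything but the last statement.

The partition $S^{[k]}$ contains the diagonal and is closed under transposition. Its elements have blocks $\la_{xy}(b_1)\otimes\dots\otimes\la_{xy}(b_k)$. Hence the $(x,z)$ block of the product of two of them is
\[\la_{xz}^{\otimes k}\Bigl(\sum_{y\in xu\cap zv^*}\mu_{xyz}(b_1,c_1)\otimes\dots\otimes\mu_{xyz}(b_k,c_k)\Bigr).\]
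All these products lie in the span of $S^{[k]}$ if and only if (R2) holds.
\end{proof}

\section{Properties of the construction}\label{sec:prop}

In this section we fix an action $\zeta$, and classify the extensions constructed from it.

Let $A_u$ be the automorphism group of the link $B_u$. By Lemma \ref{lem:simple} and Schur's lemma, an element $g\in A_u$ acts on each nonzero $e_\chi\C B_u$ as a root of unity $g(\chi)$. In particular, $A_u$ is abelian. When $e_\chi\C B_u\neq0$, let $\chi u$ denote the unique character $\psi$ with $e_\chi\C B_u=e_\chi\C B_ue_\psi$.

Let $C^1$ be the finite abelian group of families $g=(g_{xy})$ with $g_{xy}\in A_{[xy]}$ and $g_{yy}=1$. Let $C^2$ be the abelian group of families $(\omega_{xyz})$ with $\omega_{xyz}\in\Omega_{[xy][yz]}$. Let $C^1_U$ and $C^2_U$ be the subgroups of families whose entries depend only on the type. The group $C^1$ acts simply transitively on the labellings, by $(\la g)_{xy}=\la_{xy}\circ g_{xy}$.

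\begin{lem}\label{lem:partial}
If $\la$ has factor set $\omega$, then $\la g$ has factor set $\omega\,\partial g$, where $\partial:C^1\to C^2$ is the homomorphism given by
\[(\partial g)_{xyz}(\chi)=g_{xy}(\chi)\,g_{yz}(\chi[xy])\,g_{xz}(\chi)^{-1}.\]
\end{lem}

\begin{proof}
The multiplication for $\la g$ sends $(f,f')$ to $g_{xz}^{-1}\mu_{xyz}(g_{xy}f,g_{yz}f')$. Now apply $e_\chi$, and use $e_\chi\mu_{xyz}(f,f')=\mu_{xyz}(e_\chi f,e_{\chi[xy]}f')$.
\end{proof}

An automorphism $h$ of $\zeta$ induces an automorphism of each link $L_{xy}$. So $h\circ\la=\la\rho(h)$ for a unique $\rho(h)\in C^1$. The map $\rho:\Aut(\zeta)\to C^1$ is a homomorphism, and it is independent of $\la$ because $C^1$ is abelian. Since $h$ respects matrix products, $\partial\rho(h)=1$. Also $\partial C^1_U\subseteq C^2_U$. We may therefore make the following definition.

\begin{defn}
Let $\Gamma(\zeta)=C^1_U\,\rho(\Aut(\zeta))$, and let
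\[\Hh(\zeta)=\partial^{-1}(C^2_U)/\Gamma(\zeta).\]
The {\it obstruction} $o(\zeta)$ is the class of a factor set in $C^2/(C^2_U\,\partial C^1)$.
\end{defn}

A change of reference multiplications alters the factor set by an element of $C^2_U$. Together with Lemma \ref{lem:partial}, this shows that $o(\zeta)$ depends only on $\zeta$.

\begin{thm}\label{thm:classify}
An extension $\ext$ determines $\zeta$ up to isomorphism. For a fixed action $\zeta$, the following hold.
\begin{enumerate}
\item Let $\la$ be any labelling, with factor set $\omega$. The equivalence classes of extensions constructed from $\zeta$ correspond bijectively to the cosets $g\Gamma(\zeta)\in C^1/\Gamma(\zeta)$ for which $\omega\,\partial g$ is regular. Those satisfying Condition \ref{con:sq} correspond to the cosets for which it is $2$-regular.
\item A uniform labelling exists if and only if $o(\zeta)=1$. In that case, $\Hh(\zeta)$ acts simply transitively on the equivalence classes of extensions constructed from $\zeta$ with a uniform labelling.
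\end{enumerate}
\end{thm}

\begin{proof}
The schemes $T_y$ and the links $L_{xy}$ are the restrictions of $\ext$ to the sets $Z_y\times Z_y$ and $Z_x\times Z_y$. So an equivalence of extensions is in particular an isomorphism of the actions.

Two labellings $\la g$ and $\la g'$ define the same partition of $Z\times Z$ if and only if $g^{-1}g'\in C^1_U$. An automorphism $h$ of $\zeta$ carries the partition defined by $\la g$ to the one defined by $\la g\rho(h)$. Hence $\la g$ and $\la g'$ give equivalent extensions if and only if $g^{-1}g'\in\Gamma(\zeta)$. Statement 1 now follows from Theorem \ref{thm:construct} and Lemma \ref{lem:partial}.

The labelling $\la g$ is uniform exactly when $\omega\,\partial g\in C^2_U$. Such a $g$ exists if and only if $o(\zeta)=1$. The solutions then form a single coset of $\partial^{-1}(C^2_U)$, which proves statement 2.
\end{proof}

\section{Examples}\label{sec:ex}

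\begin{example}
Let $G$ be a group with a normal subgroup $N$ and quotient $K$, and let $A$ be the centre of $N$. The thin scheme of $G$ is given by an action with a uniform labelling, in which $B_u$ is the coset of $N$ corresponding to $u\in K$. A permutation of this coset which commutes with left and right multiplication by $N$ is multiplication by an element of $A$. Thus $A_u\cong A$, and $(\partial g)_{xyz}$ is multiplication by $g_{xy}\,{}^{u}g_{yz}\,g_{xz}^{-1}$, where $u=x^{-1}y$.

If $\partial g$ depends only on the type, it is a normalized $2$-cocycle $\kappa:K\times K\to A$. Every such cocycle arises, from $g_{xy}={}^{x^{-1}}\kappa(x,x^{-1}y)$, and $\partial C^1_U$ consists of the coboundaries. If $\partial g=1$, then $g_{xy}=g_{x1}\,{}^ug_{y1}^{-1}$. So $g$ is induced by the automorphism which multiplies each $Z_x$ on the right by $g_{x1}^{-1}$. Therefore $\Hh(\zeta)\cong H^2(K,A)$, in agreement with \cite{EM}.
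\end{example}

For $T=K_m$, the five axioms alone produce a scheme. The actions in this case are linked systems of symmetric designs in the sense of Cameron \cite{C}, with the block size allowed to depend on $u$. For a single block size, the integrality argument below has a counterpart in \cite{K}.

\begin{prop}
If $m\geq3$, then every action on $K_m$ has exactly one labelling, and this labelling is uniform.
\end{prop}

\begin{proof}
The algebra $\A$ is commutative of dimension $2$. By Lemma \ref{lem:simple}, each link has at most two parts, and $J\,\C L_{xy}=\C J=\C L_{xy}\,J$. So a link is either $\{J\}$ or $\{N,J-N\}$, where $N$ has constant row and column sum $k$ with $0<k<m$, and $NN^*\in\A$. It follows that $NN^*-nI\in\C J$ for the positive integer $n=k(m-k)/(m-1)$, and that $N$ is invertible. Since $m\geq 3$, the integrality of $n$ rules out $k=m/2$. Hence each $A_u$ is trivial, and the labelling is unique. We always take $k<m/2$.

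If $L_{xy}$ or $L_{yz}$ is $\{J\}$, then $\mu_{xyz}$ is determined by the block sizes. Otherwise, let $N_1,N_2,N_3$ belong to $L_{xy},L_{yz},L_{xz}$, with parameters $k_j$ and $n_j$. (The third link has two parts because $N_1N_2$ is invertible.) Then $N_1N_2=dN_3+cJ$ for integers $c$ and $d$, with
\[d^2=n_1n_2/n_3\qquad\text{and}\qquad k_1k_2=dk_3+cm.\]
So $\mu_{xyz}$ is determined by the type and the sign of $d$. If both signs occur for one type, then adding the two versions of the last equation shows that $m$ divides $2k_1k_2$. Thus $m$ divides $2g_1g_2$, where $g_j=\gcd(m,k_j)$. Now $g_j^2$ divides $k_j(m-k_j)$ and is prime to $m-1$, so $g_j^2\leq n_j\leq m^2/(4(m-1))$. We obtain $m\leq m^2/(2(m-1))$, which is false for $m\geq3$.
\end{proof}

Our last family of examples uses the quadratic functions which underlie the mutually unbiased bases of Wootters and Fields \cite{WF}. Let $F$ be a field of odd order $q$, with quadratic character $\eta$, where $\eta(0)=0$. Suppose that $Y\subseteq F$, and let $U$ be any scheme on $Y$. Let each $Z_y$ be a copy of $F^2$. Give the pair formed by $(b,c)\in Z_x$ and $(b',c')\in Z_y$ the label
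\[\begin{cases}
c'-c-(b'-b)^2/(y-x)&\text{if }x\neq y,\\
c'-c&\text{if }x=y\text{ and }b=b',\\
\infty&\text{if }x=y\text{ and }b\neq b'.
\end{cases}\]
The labels on one $Z_y$ define a scheme $T$, a wreath product of the thin scheme of $(F,+)$ with $K_q$. Reversing a pair negates its label.

Let $(\al,\ga)\in Z_x\times Z_z$ have label $j$. We count the points $\be\in Z_y$ for which $(\al,\be)$ and $(\be,\ga)$ have labels $j_1$ and $j_2$. When all three labels are finite, put $e=j-j_1-j_2$.
\begin{itemize}
\item If $x=y\neq z$ or $x\neq y=z$, the count is $q-1$ when $j_1$ or $j_2$ is $\infty$, and $\delta_{e,0}$ otherwise.
\item If $x=z\neq y$, the count is $q\delta_{e,0}$ when $j$ is finite. When $j=\infty$ it is $1$, because $j_1+j_2$ is then a nonconstant affine function of the first coordinate of $\be$.
\item If $x,y,z$ are distinct, the count is $1+\eta(\kappa)\eta(e)$, where $\kappa=(y-x)(z-y)(z-x)$.
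\end{itemize}
To see the last case, put $A=y-x$ and $B=z-y$, and let $s$ and $d$ be the first coordinates of $\be-\al$ and $\ga-\al$. The second coordinate of $\be$ is determined by $s$ and $j_1$. The remaining equation is
\[e=\frac{s^2}{A}+\frac{(d-s)^2}{B}-\frac{d^2}{A+B}=\frac{A+B}{AB}\Bigl(s-\frac{Ad}{A+B}\Bigr)^2.\]
These counts show that we have an action $\zeta$ with a labelling $\la$. The labelling is based, using the points $(0,0)$.

\begin{prop}\label{prop:parab}
For every $U$ with $|Y|\geq2$, there is a semidirect product of some scheme $T$ by $U$ which satisfies Condition \ref{con:num}, but is not isomorphic to any extension of $T$ by $U$ satisfying Condition \ref{con:F}. There is also a semidirect product by $K_4$ which satisfies Condition \ref{con:sq} but not Condition \ref{con:num}.
\end{prop}

\begin{proof}
We use Theorem \ref{thm:ineq} below, by which Condition \ref{con:num} holds for $\ext$ exactly when $\la$ is uniform.

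For the first statement, take an odd prime $p\geq|Y|$, let $F=\F_{p^2}$, and embed $Y$ in $\F_p$. Then every $\kappa$ is a square in $F$, so $\la$ is uniform. Let $t\in T$ have label $\infty$. For every $s\notin T$ we have $|ts|=q$, so no splitting satisfies Condition \ref{con:F}. A closed subset containing some $s\notin T$ contains $t\in ss^*$, and hence contains $tt=T$ properly. So $T$ is the only closed subset whose cosets have $q^2$ points, and no other choice of closed subset is available.

For the second statement, take $F=\F_7$, $Y=\{0,1,2,4\}$ and $U=K_4$. We claim that for $x\neq z$, the two remaining points $y$ give opposite values of $\eta(\kappa)$. After multiplying by a power of $2$ and interchanging $x$ and $z$ if necessary, we may assume that $(x,z)$ is $(0,1)$ or $(1,2)$. The values of $(y-x)(z-y)$ are then $5,2$ and $5,1$ respectively, which proves the claim. So $\la$ is $k$-regular for all $k$, but it is not uniform.
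\end{proof}

\section{Actions obtained from extensions}\label{sec:conv}

In this section, $S$ is an arbitrary extension of $T$ by $U$. Let $T_y$ be its subscheme on $Z_y$, and let $\sigma_s^{xy}$ be the $(x,y)$ block of $\sigma_s$. Put $L_{xy}=\{\sigma^{xy}_s:\bar s=[xy]\}$.

\begin{lem}\label{lem:links}
These data form a link system $\zeta$, the maps $s\mapsto\sigma_s^{xy}$ form a labelling $\la$, and $S=\ext$.
\end{lem}

\begin{proof}
By the definition of the quotient scheme, $\sigma_s^{xy}\neq0$ exactly when $\bar s=[xy]$. So $L_{xy}$ is a partition of $Z_x\times Z_y$, indexed by $B_u=\{s:\bar s=u\}$, where $u=[xy]$. For $t\in T$ the matrix $\sigma_t$ is block diagonal. Hence $\sigma_t^{xx}\sigma_s^{xy}=\sum_ra_{tsr}\sigma_r^{xy}$ and $\sigma_s^{xy}\sigma_t^{yy}=\sum_ra_{str}\sigma_r^{xy}$. Thus $L_{xy}$ is a link, and its bimodule structure is the same for all $(x,y)\in u$. The remaining assertions are immediate.
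\end{proof}

For $p,q\in S$, $\al\in Z_x$ and $\ga\in Z_z$, put
\[c^{pq}_y(\al,\ga)=|\al p\cap\ga q^*\cap Z_y|.\]
This is the $(\al,\ga)$ entry of $\sigma_p^{xy}\sigma_q^{yz}$, and it vanishes unless $y\in x\bar p\cap z\bar q^*$. If $(\al,\ga)\in r$, there are $a_{\bar p\bar q\bar r}$ such points $y$, and $\sum_yc_y^{pq}(\al,\ga)=a_{pqr}$.

\begin{thm}\label{thm:main}
Let $k\geq2$. Then $S^{[k]}$ is a scheme if and only if $\zeta$ is an action and $\la$ is $k$-regular. In particular, the extensions satisfying Condition \ref{con:sq} are, up to equivalence, exactly the schemes $\ext$ with $\zeta$ an action and $\la$ a $2$-regular labelling. The semidirect products among them are those with $\la$ based.
\end{thm}

\begin{proof}
By Theorem \ref{thm:construct} and Lemma \ref{lem:links}, we need only show that $\zeta$ is an action whenever $S^{[k]}$ is a scheme. Fix $p,q,r\in S$ and $(x,z)\in\bar r$. Take any pairs $(\al_j,\ga_j)\in r\cap(Z_x\times Z_z)$, for $1\leq j\leq k$. If $\bar p_j=\bar p$ and $\bar q_j=\bar q$ for all $j$, then
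\[\sum_y\prod_{j=1}^kc_y^{p_jq_j}(\al_j,\ga_j)\]
is a structure constant of $S^{[k]}$, so it does not depend on the pairs. Set $p_1=p_2=p$ and $q_1=q_2=q$, and sum over all choices of $p_j$ and $q_j$ for $j\geq3$. Each such index contributes a factor $|X|$. We find that
\[\sum_yc_y^{pq}(\al_1,\ga_1)\,c_y^{pq}(\al_2,\ga_2)\]
does not depend on the two pairs, which are allowed to coincide. Expanding the square gives
\[\sum_y\bigl(c_y^{pq}(\al_1,\ga_1)-c_y^{pq}(\al_2,\ga_2)\bigr)^2=0.\]
So each matrix $\sigma_p^{xy}\sigma_q^{yz}$ is constant on each part of $L_{xz}$. This is axiom 5.
\end{proof}

\begin{thm}\label{thm:ineq}
For every extension $S$ and all $p,q\in S$,
\[\sum_{t\in T}n_t\,a_{p^*pt}\,a_{qq^*t}\ \geq\ \sum_{r\in pq}\frac{n_r\,a_{pqr}^2}{a_{\bar p\bar q\bar r}}.\]
Moreover, the following are equivalent, and they imply that every $S^{[k]}$ is a scheme.
\begin{enumerate}
\item Equality holds for all $p$ and $q$; that is, $S$ satisfies Condition \ref{con:num}.
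\item For all $p,q\in S$ and $x,z\in Y$, the matrix $\sigma_p^{xy}\sigma_q^{yz}$ is the same for all $y\in x\bar p\cap z\bar q^*$.
\item The link system $\zeta$ is an action, and $\la$ is uniform.
\end{enumerate}
\end{thm}

\begin{proof}
The sum $\sum_{\al,\ga,y}c_y^{pq}(\al,\ga)^2$ counts the quadruples $(\al,\ga,\be,\be')$ in which $\be$ and $\be'$ lie in $\al p\cap\ga q^*$ and in the same coset of $T$. There are $|Z|n_t$ pairs $(\be,\be')\in t$. For each of them there are $a_{p^*pt}$ choices of $\al$ and $a_{qq^*t}$ choices of $\ga$. So the sum is $|Z|$ times the left side of the inequality. It follows that $|Z|$ times the difference of the two sides is
\[\sum_{r\in pq}\ \sum_{(\al,\ga)\in r}\ \sum_{y\in x\bar p\cap z\bar q^*}\Bigl(c_y^{pq}(\al,\ga)-\frac{a_{pqr}}{a_{\bar p\bar q\bar r}}\Bigr)^2,\]
where $\al\in Z_x$ and $\ga\in Z_z$. This proves the inequality. Since $a_{pqr}/a_{\bar p\bar q\bar r}$ is the average of $c_y^{pq}(\al,\ga)$ over $y\in x\bar p\cap z\bar q^*$, it also proves that 1 and 2 are equivalent. When they hold, we have
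\[\sigma_p^{xy}\sigma_q^{yz}=\sum_{\bar r=w}\frac{a_{pqr}}{a_{\bar p\bar qw}}\,\sigma_r^{xz}\]
for each triple of type $(\bar p,\bar q,w)$, which gives 3. Clearly 3 implies 2. The assertion about $S^{[k]}$ follows from Theorem \ref{thm:construct}.
\end{proof}

\begin{cor}\label{cor:thin}
If $U$ is thin, then every extension of every scheme $T$ by $U$ arises from an action with a uniform labelling. Thus Theorem \ref{thm:classify} classifies all extensions by $U$.
\end{cor}

\begin{proof}
The sets $x\bar p\cap z\bar q^*$ have at most one element, so statement 2 of Theorem \ref{thm:ineq} holds.
\end{proof}

We now check that French's semidirect products are among those just described. The counting step in the middle of the proof is his \cite[Section 7]{F}.

\begin{prop}\label{prop:F}
Condition \ref{con:F} implies Condition \ref{con:num}.
\end{prop}

\begin{proof}
Let $i$ be a splitting as in Condition \ref{con:F}. Since $i(u^*)=i(u)^*$, we also have $|i(u)t|=1$ for all $u$ and $t$.

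Suppose $\bar s=u$. Choose $x\in Y$ and $\be\in i(x)s$, say $\be\in Z_y$. The points $i(x)$, $i(y)$ and $\be$ show that $s\in i(u)T$. Applying this to $s^*$ gives $s\in Ti(u)$ as well. In particular, $\al\,i(u)\cap Z_y$ is nonempty whenever $(x,y)\in u$ and $\al\in Z_x$. Put
\[R_u=\{t\in T:i(u)\in i(u)t\}=\{t\in T:i(u)t=\{i(u)\}\}.\]
The second description shows that $R_u$ is closed. The two together show that $\al\,i(u)\cap Z_y$ is a coset of $R_u$.

Now fix $u,v\in U$ and $(x,z)\in w$. Put $e=i(u)$ and $f=i(v)$, and let $y$ range over $xu\cap zv^*$. The number $c_y^{ef}(\al,\ga)$ is the size of the intersection of a coset of $R_u$ with a coset of $R_{v^*}$. So it is $0$ or $n$, where $n$ is the size of a coset of $R_u\cap R_{v^*}$. For $(\al,\ga)=(i(x),i(z))$ it is always $n$, because the intersection contains $i(y)$. Hence $a_{e\,f\,i(w)}=n\,a_{uvw}$. This forces $c_y^{ef}(\al,\ga)=n$ for every $y$ and every $(\al,\ga)\in i(w)\cap(Z_x\times Z_z)$.

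Let $\al\in Z_x$ and $\ga\in Z_z$ be arbitrary. Choose $\ga_0\in\al\,i(w)\cap Z_z$, let $t\in T$ contain $(\ga_0,\ga)$, and write $ft=\{s\}$. For each $y$ we can choose $\be\in\al e\cap\ga_0f^*\cap Z_y$, and then $(\be,\ga)\in s$. Since $\al e\cap Z_y=\be R_u$, we have $c_y^{ef}(\al,\ga)\neq0$ if and only if $s\in R_uf$. This criterion does not involve $y$. Therefore $\sigma_e^{xy}\sigma_f^{yz}$ is independent of $y$.

Finally, if $\bar p=u$ and $\bar q=v$, then $\{p\}=t_1e$ and $\{q\}=ft_2$ for some $t_1,t_2\in T$. So $\sigma_p$ and $\sigma_q$ are scalar multiples of $\sigma_{t_1}\sigma_e$ and $\sigma_f\sigma_{t_2}$. Statement 2 of Theorem \ref{thm:ineq} follows.
\end{proof}

\section{Semidirect products arising from no action}\label{sec:no}

We finish by showing that the hypotheses cannot simply be dropped. The first construction joins affine planes along parallel classes, an idea of Wallis \cite{W} and Fon-Der-Flaass \cite{FDF}. A similar device is used for thin quotients in \cite{HK}.

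\begin{thm}\label{thm:thin}
For a scheme $U$, the following are equivalent.
\begin{enumerate}
\item $U$ is thin.
\item Every extension by $U$ satisfies Condition \ref{con:num}.
\item Every semidirect product by $U$ satisfies Condition \ref{con:sq}.
\item Every semidirect product by $U$ arises from an action.
\end{enumerate}
\end{thm}

\begin{proof}
Each statement implies the next, by Corollary \ref{cor:thin} and Theorems \ref{thm:ineq} and \ref{thm:main}. Suppose that $U$ is not thin. We construct a semidirect product whose link system is not an action.

Embed $Y$ in a finite field $F$ of order $q$. Let $V$ be the set of polynomials over $F$ of degree at most $1$, and let $Z=Y\times V$. For $x,y\in Y$, let $W(x,y)$ be the $V\times V$ matrix whose $(\al,\be)$ entry is $1$ if $\al(x)=\be(y)$, and $0$ otherwise. An element of $V$ can be prescribed freely at two points, and is determined by its values there. So
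\begin{equation}\label{eq:W}
W(x,y)W(y',z)=\begin{cases}qW(x,z)&\text{if }y=y',\\ J&\text{if }y\neq y'.\end{cases}
\end{equation}
For $u\in U$, let $G_u=\sigma_u\otimes J$. For $u\neq1$, let $D_u$ be the block diagonal matrix whose $(x,x)$ block is $\sum_{y\in xu}W(y,y)$. Let $N_u$ have $(x,y)$ block $W(y,x)$ when $(x,y)\in u$, and $0$ otherwise.

A nonzero element of $V$ has at most one root, and a nonzero constant has none. Hence the matrices
\[I,\qquad D_u-n_uI,\qquad G_1-I-\sum_{v\neq1}(D_v-n_vI),\qquad N_u,\qquad G_u-N_u\qquad(u\neq1)\]
are the adjacency matrices of a partition $S$ of $Z\times Z$. It is closed under transposition, since $D_u$ is symmetric and $N_u^*=N_{u^*}$.

In each of these matrices, the $(x,y)$ block has constant row and column sums, which depend only on $[xy]$. So the span $\mathcal G$ of the $G_u$ is closed under multiplication by $\C S$ on either side. By (\ref{eq:W}), we have the following congruences modulo $\mathcal G$, for $u,v\neq1$:
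\[N_uN_v\equiv q\,\delta_{u^*,v}D_u,\qquad D_uN_v\equiv q\,\delta_{u,v}N_v,\qquad D_uD_v\equiv q\,\delta_{u,v}D_u.\]
Indeed, for $x\neq z$ the $(x,z)$ block of $N_uN_v$ is $a_{uv[xz]}J$, and its $(x,x)$ block is $q\,\delta_{u^*,v}\sum_{y\in xu}W(y,y)$. For $(x,z)\in v$, the $(x,z)$ block of $D_uN_v$ is $q\,\delta_{u,v}W(z,x)+(n_u-\delta_{u,v})J$. The $(x,x)$ block of $D_uD_v$ is $q\,\delta_{u,v}\sum_{y\in xu}W(y,y)+n_u(n_v-\delta_{u,v})J$. The products $N_vD_u$ are obtained by transposition.

Thus $S$ is a scheme. It is an extension by $U$ of its subscheme on one of the sets $\{y\}\times V$, and $y\mapsto(y,0)$ is a splitting.

Now choose $u$ with $n_u\geq2$, a point $x$, and distinct $y,y'\in xu$. The product of the $(x,y)$ block of $N_u$ with its transpose is $qW(y,y)$. Two pairs in $Z_x$ whose differences are nonzero and vanish at $y$ and at $y'$ respectively both lie in the scheme element with matrix $D_u-n_uI$. But $W(y,y)$ takes different values on them. So axiom 5 fails.
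\end{proof}

One might hope to do better with different axioms. The last theorem shows that these would have to involve an unbounded number of cosets at once, even for the smallest scheme $T$ which is not thin.

\begin{thm}\label{thm:local}
Let $p$ be an odd prime, $T=K_3$ and $U=K_{p^2}$. There is a link system $\zeta$ with a based labelling $\la$ such that
\begin{enumerate}
\item $\ext$ is not a scheme, and neither is its restriction to any two of the sets $Z_y$;
\item for every $Y'\subseteq Y$ with $|Y'|\leq p$, there is a labelling $\la'$ which agrees with $\la$ on $Y'\times Y'$, and for which $U\ltimes_{\zeta,\la'}T$ is a semidirect product of $T$ by $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=p^2$, let each $Z_y$ be a copy of $\mathbb Z/3$, and let $P$ be the permutation matrix of translation by $1$. For $x\neq y$, put $L_{xy}=\{I,P,P^{-1}\}$. This defines a link system $\zeta$. Every permutation of the three parts is an automorphism of the link, since $(J-I)P^j=P^j(J-I)=J-P^j$.

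Let $E$ be a symmetric $Y\times Y$ matrix with zero diagonal and entries $\pm1$ elsewhere. Define a labelling by $\la^E_{xy}(j)=P^{jE_{xy}}$, for $x\neq y$ and $j\in\mathbb Z/3$. It is based, using the points $0$, and the resulting partition is closed under transposition. With $\Delta=P-P^{-1}$, the span of this partition has basis
\[I\otimes I,\qquad I\otimes J,\qquad J\otimes I,\qquad J\otimes J,\qquad E\otimes\Delta.\]
We have $\Delta J=J\Delta=0$ and $\Delta^2=J-3I$. So the span is an algebra whenever $EJ=0$ and $E^2=nI-J$.

Take $\la=\la^{J-I}$. The diagonal blocks of $(J\otimes I)((J-I)\otimes\Delta)$ equal $(n-1)\Delta$, which does not lie in $\C K_3$. The same calculation applies with $2$ in place of $n$. This proves statement 1.

Given $Y'$, identify $Y$ with $\F_{p^2}$ in such a way that $Y'\subseteq\F_p$. Let $E_{xy}=\eta(x-y)$ be Paley's matrix, where $\eta$ is the quadratic character. It is symmetric, and satisfies the standard identities $EJ=0$ and $E^2=nI-J$. By Lemma \ref{lem:block}, $\la'=\la^E$ gives a semidirect product. Every element of $\F_p$ is a square in $\F_{p^2}$, so $\la'$ agrees with $\la$ on $Y'\times Y'$.
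\end{proof}

\begin{rem}
Consider any list of conditions on labelled link systems, each involving at most $p$ points of $Y$. If all semidirect products of $K_3$ by $K_{p^2}$ satisfy the conditions, then so does $(\zeta,\la)$, which does not give a scheme.

Nor does it help to keep French's five axioms and change his category. Whatever the category, those axioms are inherited when an action of $K_n$ is restricted to the basepoint and one other point. Suppose that restricting an action restricts its product, as it does in his construction and in ours. Then an action producing one of the semidirect products in Theorem \ref{thm:local} would restrict to an action of $K_2$ whose product is not a scheme.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BH} S. Bang and M. Hirasaka, Construction of association schemes from difference sets, {\it European J. Combin.} 26 (2005), 59--74.

\bibitem{BHS} S. Bang, M. Hirasaka and S.-Y. Song, Semidirect products of association schemes, {\it J. Algebraic Combin.} 21 (2005), 23--38.

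\bibitem{BS} S. Bang and S.-Y. Song, On generalized semidirect product of association schemes, {\it Discrete Math.} 303 (2005), 5--16.

\bibitem{B} H. I. Blau, Metathin table algebras and association schemes, lecture on joint work with C. Wroblewski and B. Xu, Kranjska Gora, June 2025.

\bibitem{C} P. J. Cameron, On groups with several doubly-transitive permutation representations, {\it Math. Z.} 128 (1972), 1--14.

\bibitem{DMM} E. R. van Dam, W. J. Martin and M. Muzychuk, Uniformity in association schemes and coherent configurations: cometric Q-antipodal schemes and linked systems, {\it J. Combin. Theory Ser. A} 120 (2013), 1401--1439.

\bibitem{EM} S. Eilenberg and S. Mac Lane, Cohomology theory in abstract groups II: group extensions with a non-abelian kernel, {\it Ann. of Math.} 48 (1947), 326--341.

\bibitem{FDF} D. G. Fon-Der-Flaass, New prolific constructions of strongly regular graphs, {\it Adv. Geom.} 2 (2002), 301--306.

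\bibitem{F} C. French, A new semidirect product for association schemes, arXiv:1106.1696.

\bibitem{F2} C. French, A class of metathin hypergroups that cannot be realized as association schemes, arXiv:2612.17086.

\bibitem{H} D. G. Higman, Coherent configurations II: weights, {\it Geom. Dedicata} 5 (1976), 413--424.

\bibitem{HK} M. Hirasaka and K. Kim, Association schemes in which the thin residue is an elementary abelian $p$-group of rank $2$, arXiv:1505.02455.

\bibitem{HKP} M. Hirasaka, K. Kim and I. Ponomarenko, Schurity and separability of quasiregular coherent configurations, arXiv:1801.01328.

\bibitem{K} B. G. Kodalen, Linked systems of symmetric designs, {\it Algebraic Combin.} 2 (2019), 119--147.

\bibitem{R} M. A. Rieffel, Induced representations of $C^*$-algebras, {\it Adv. Math.} 13 (1974), 176--257.

\bibitem{W} W. D. Wallis, Construction of strongly regular graphs using affine designs, {\it Bull. Austral. Math. Soc.} 4 (1971), 41--49.

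\bibitem{WF} W. K. Wootters and B. D. Fields, Optimal state-determination by mutually unbiased measurements, {\it Ann. Physics} 191 (1989), 363--381.

\bibitem{Z} P.-H. Zieschang, {\it Theory of Association Schemes}, Springer, 2005.

\end{thebibliography}

\end{document}
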